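\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand\GF{\operatorname{GF}}
\title{Forbidden minors for delta-graphic matroids\\ and for graphic delta-matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Lee and Oum proved that every forbidden minor for the class of delta-graphic matroids has at most $48$ elements. We determine all of these forbidden minors: there are $2999$, and the largest have $47$ elements. We also prove that the class of graphic delta-matroids has finitely many forbidden minors, which Lee and Oum left open.
\end{abstract}

\section{Introduction}
Delta-matroids, due to Bouchet~\cite{Bou}, are obtained by relaxing the base exchange axiom of matroids. Oum~\cite{Oum09} defined the class of graphic delta-matroids, whose fundamental graphs are the pivot-minors of line graphs. Lee and Oum~\cite{LO} called a matroid \emph{delta-graphic} if its bases form a graphic delta-matroid. They described these matroids in terms of $2$-sums and deduced that every forbidden minor for the class has at most $48$ elements.

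Our first theorem gives the complete list and the optimal bound. Let $K_{3,3}'$ be the simple graph obtained from $K_{3,3}$ by adding an edge. A \emph{Kuratowski piece} is $M(K_5)$ or $M(K_{3,3})$ with any basepoint, or $M(K'_{3,3})$ with the added edge as basepoint. In a \emph{coloured} matroid or graph, some elements are red, some are blue, and the rest are uncoloured. An \emph{expansion} of it is obtained by taking a $2$-sum with a Kuratowski piece at each red element and with the dual of a Kuratowski piece at each blue element.

\begin{theorem}\label{thm:list}
The forbidden minors for the class of delta-graphic matroids are $U_{2,4}$, $F_7$, $F_7^*$, $R_{10}$, $R_{12}$, and the expansions of the templates listed in Section~\ref{sec:list}. Up to isomorphism there are $2999$ of them. Each has at most $47$ elements, and this bound is attained.
\end{theorem}

Our second theorem removes the restriction to matroids. Lee and Oum~\cite{LO} pointed out that it was not known whether graphic delta-matroids have finitely many forbidden minors, and that this would follow from the conjecture of Oum~\cite{Oum12} that graphs are well-quasi-ordered by pivot-minors. We prove it unconditionally.

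\begin{theorem}\label{thm:finite}
Up to isomorphism, the class of graphic delta-matroids has finitely many forbidden minors.
\end{theorem}

Equivalently, the class of pivot-minors of line graphs has finitely many forbidden pivot-minors. We show that the forbidden minors have bounded rank-width and then apply Oum's well-quasi-ordering theorem for that case~\cite{Oum08}. We do not use the well-quasi-ordering of binary matroids announced by Geelen, Gerards, and Whittle~\cite{GGW}. Unlike Theorem~\ref{thm:list}, Theorem~\ref{thm:finite} comes with no explicit list or size bound.

Section~\ref{sec:prelim} collects definitions and known results. Section~\ref{sec:list} proves Theorem~\ref{thm:list}, starting from the case analysis in~\cite{LO}. Section~\ref{sec:graft} compares grafts that represent the same delta-matroid, and Section~\ref{sec:finite} proves Theorem~\ref{thm:finite}.

\section{Preliminaries}\label{sec:prelim}
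Graphs are finite and may have loops and parallel edges. We often identify a subgraph with its edge set, and we write $+$ for symmetric difference. For an edge set $J$, let $\partial J$ be its set of vertices of odd degree; $J$ is \emph{even} if $\partial J=\emptyset$. For a vertex set $U$, let $\delta U$ be the set of edges with exactly one end in $U$. In a graph called $G'$ we write $\partial'$ and $\delta'$.

For $Z\subseteq V(G)$, a \emph{$Z$-bridge} is an edge with its ends in $Z$, or a component of $G\setminus Z$ together with all incident edges. Its vertices in $Z$ are its \emph{attachments}, and its other vertices form its \emph{interior}. A \emph{bridge} is a $Z$-bridge for some $Z$.

\subsection{Matroids}
We follow Oxley~\cite{Oxley}. Every connected matroid has a unique canonical tree decomposition into circuits, cocircuits, and $3$-connected matroids~\cite{CE}. We call circuit and cocircuit nodes \emph{uniform}. A \emph{branch} at a node is the $2$-sum of the nodes in one component of the tree with that node removed.

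\begin{theorem}[Lee and Oum {\cite[Proposition 5.8]{LO}}]\label{thm:LO}
A connected matroid that is neither graphic nor cographic is delta-graphic if and only if its canonical tree has one of the following.
\begin{enumerate}[label=\rm(T\arabic*),nosep]
\item An edge with a graphic matroid on one side and a cographic matroid on the other.
\item A uniform node each of whose branches is graphic or cographic.
\item A node $M(W_k)$, $k\ge3$, such that for some choice of hub, the branches at rim edges are graphic and those at spokes are cographic.
\item A path of at least two uniform nodes such that every branch off the path is graphic or cographic, those at internal circuits being graphic and those at internal cocircuits cographic. Moreover, if all elements of an end node are basepoints, then it has a graphic branch and a different cographic branch off the path.
\end{enumerate}
\end{theorem}

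\begin{lemma}[Bixby~\cite{Bixby}]\label{lem:bixby}
For each element $e$ of a $3$-connected matroid $M$, the simplification of $M/e$ or the cosimplification of $M\setminus e$ is $3$-connected.
\end{lemma}

\begin{lemma}[Costalonga {\cite[Corollary 1.2]{Cos}}]\label{lem:cos}
In a simple $3$-connected nonplanar graph other than $K_5$, any two edges lie in a simple minor obtained from $K_{3,3}$ by adding at most two edges.
\end{lemma}

\subsection{Delta-matroids}
A \emph{graft} is a pair $(G,T)$ with $T\subseteq V(G)$. An edge set $F$ is \emph{feasible} if $(V(G),F)$ is a forest each of whose components either has an odd number of vertices in $T$, or avoids $T$ and spans a component of $G$. The feasible sets form an even binary delta-matroid, and its twists are called \emph{graphic}~\cite{Oum09}. A \emph{forbidden minor} is a delta-matroid that is not graphic although all its minors with fewer elements are.

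We use the standard linear description of even binary delta-matroids; see~\cite{Iso,Oum12}. The pairs $(J,S)$ of subsets of $E$ form a vector space over $\GF(2)$, with quadratic form $|J\cap S|$ and bilinear form $|J\cap S'|+|J'\cap S|$. A \emph{Lagrangian} is a subspace $L$ of dimension $|E|$ on which the quadratic form vanishes, so $L=L^\perp$. Call $F$ feasible for $L$ if no nonzero $(J,S)\in L$ has $J\subseteq F$ and $S\cap F=\emptyset$. This identifies Lagrangians with even binary delta-matroids. The twist $L\triangle X$ exchanges the two coordinates at each element of $X$, and the elementary minors are
\[
L\setminus e=\{(J,S-e):(J,S)\in L,\ e\notin J\},\qquad
L/e=\{(J-e,S):(J,S)\in L,\ e\notin S\}.
\]
We write $L\circ e$ for one of these. A vector of $L$ satisfying the relevant condition \emph{survives} in $L\circ e$ and is a \emph{lift} of its image. Let $L_X$ consist of the vectors of $L$ supported on $X$. Then $\lambda(X)=|X|-\dim L_X$ is the cut-rank function of every fundamental graph, and is symmetric and submodular.

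The Lagrangian of a graft is
\[
L(G,T)=\{(J,\delta U): J\subseteq E(G),\ U\subseteq V(G),\ \partial J=U\cap T\}.
\]
Indeed, $|J\cap\delta U|\equiv|\partial J\cap U|=|\partial J|\equiv0\pmod 2$, and a count in each component gives dimension $|E(G)|$. The vectors with $J\subseteq F$ and $\delta U\cap F=\emptyset$ come from the cycles of $F$ and the components of $(V(G),F)$ meeting $T$ evenly, so the two notions of feasibility agree.

We call $U$ a \emph{potential} of $(J,\delta U)$. It is unique if every component meets $T$. Elementary minors of $L(G,T)$ correspond to deleting and contracting edges of the graft, where a contracted connected set is in $T$ exactly when it contained an odd number of vertices of $T$. The potential of a surviving vector induces a potential in the minor, and every potential in the minor arises in this way. If a component has at most two vertices in $T$, then identifying them gives a graph whose cycle matroid is the delta-matroid of that component~\cite[Lemma 3.3]{LO}. So we may replace it by a component with exactly one vertex in $T$.

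\begin{theorem}\label{thm:tools}
\leavevmode
\begin{enumerate}[label=\rm(\alph*),nosep]
\item \textup{(Bouchet and Duchamp~\cite{BD})} Binary delta-matroids have finitely many forbidden minors.
\item \textup{(Oum~\cite{Oum08})} Graphs of bounded rank-width are well-quasi-ordered by pivot-minors.
\item \textup{(Oum and Seymour~\cite{OS})} If a graph on $E$ with cut-rank function $\lambda$ has rank-width greater than $k\ge2$, then some $k$-element set $\Omega\subseteq E$ satisfies
\begin{equation}\label{eq:linked}
\lambda(X)\ge\min\{|X\cap\Omega|,|\Omega-X|\}\quad\text{for all }X\subseteq E.
\end{equation}
\end{enumerate}
\end{theorem}

\subsection{Separations of graphs}
We use tangles as defined by Robertson and Seymour~\cite{RS}. Given a tangle of order $\theta$, a set $Z$ of at most $\theta$ vertices is \emph{free} if it is not contained in the small side of a separation of order less than $|Z|$. The free sets are the independent sets of a matroid. The rank of a set, if less than $\theta$, is the least order of a separation whose small side contains it~\cite[(12.1)]{RS}.

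\begin{theorem}[Marx, Seymour, and Wollan {\cite[1.2]{MSW}}]\label{thm:grid}
For each $k$, if $Z$ is a free set of size $k$ for a tangle of sufficiently large order, then there is a $k\times k$ grid minor in which every branch set of the first column contains a vertex of $Z$.
\end{theorem}

The next lemma is the bound on the number of important separators.

\begin{lemma}[Marx~\cite{Marx}]\label{lem:marx}
Let $u$, $w$ be vertices of $G$. Consider the components of $G\setminus Z$ containing $u$, over all sets $Z$ of at most $k$ other vertices separating $u$ from $w$. At most $4^{k^2}$ of them are maximal under inclusion.
\end{lemma}

\section{Forbidden minors for delta-graphic matroids}\label{sec:list}
The \emph{dual} of a coloured matroid is its dual with red and blue exchanged. A coloured wheel is \emph{proper} if, for some choice of hub, all red edges are on the rim and all blue edges are spokes. A \emph{mixed pair} is a red edge and a blue edge in series or in parallel. We write a coloured wheel as a cyclic word that lists spokes and rim edges alternately, starts with a spoke, and has a dot for each uncoloured edge. The \emph{templates} are the following coloured matroids.

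\begin{enumerate}[label=\rm(\Alph*)]
\item Seven graphs with two blue edges and no red edge, and their duals. Let $K_{3,3}$ have sides $\{a_1,a_2,a_3\}$ and $\{b_1,b_2,b_3\}$. The graphs are $K_5$ and $K_{3,3}$, each with adjacent or nonadjacent blue edges; $K_{3,3}+a_1a_2$ with $a_1a_2$ and one of $a_1b_1$, $a_3b_1$ blue; and $K_{3,3}+a_1a_2+a_2a_3$ with the added edges blue.
\item The four improper colourings of $K_4$ with two red and two blue edges.
\item $K_4$ with one red edge, one blue edge, and a third edge replaced by a mixed pair (ten templates), or $K_4$ with two edges replaced by mixed pairs (six templates).
\item The following six colourings of $W_4$:
\[
\texttt{R.RBB...}\quad\texttt{RR...B.B}\quad\texttt{RBB....R}\quad
\texttt{R...RB.B}\quad\texttt{R.RB...B}\quad\texttt{R.R..B.B}
\]
\item The prism with triangles $a_1a_2a_3$, $b_1b_2b_3$ and rungs $a_ib_i$, plus the edge $a_1b_2$, where $a_2a_3$, $a_3b_3$ are red and $a_1a_2$, $a_1b_2$ are blue.
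\item Three graphs and their duals. Each consists of a red edge in parallel with two two-terminal graphs, each of which is a series mixed pair, or a parallel mixed pair in series with an uncoloured edge.
\end{enumerate}

The next proposition records, in this language, what Lee and Oum establish in the proofs of their Lemmas 6.2, 6.9, 6.12, 6.17, 6.19, and 6.20. Types (C) and (F) are their reduced $H$-matroids, $H'$-matroids, and benches.

\begin{proposition}[Lee and Oum~\cite{LO}]\label{prop:LO}
A forbidden minor for delta-graphic matroids is $U_{2,4}$, $F_7$, $F_7^*$, $R_{10}$, $R_{12}$, or an expansion of one of the following:
\begin{enumerate}[label=\rm(\roman*),nosep]
\item a simple $3$-connected nonplanar graph with two blue edges and no red edge, or its dual;
\item a template of type {\rm(C)} or {\rm(F)};
\item a simple $3$-connected planar graph with two red and two blue edges.
\end{enumerate}
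\end{proposition}

Call a coloured matroid \emph{good} if its expansions are delta-graphic, and \emph{bad} otherwise. By Theorem~\ref{thm:LO}, the choice of Kuratowski pieces does not matter, and everything in (i) and (ii) is bad. A $2$-sum of a graphic and a cographic matroid is delta-graphic~\cite{LO}, so a planar graph with at most one edge of some colour is good. The main task is case (iii).

\begin{lemma}\label{lem:22}
Let $G$ be a $2$-connected planar graph with two red and two blue edges. In the canonical tree of an expansion, let $P$ be the intersection of the path joining the red pieces and the path joining the blue pieces. Then $G$ is good if and only if all nodes of $P$ are uniform, or $P$ is a single node that is a proper wheel when its basepoints take the colours of their branches.
\end{lemma}
\begin{proof}
If $P$ is empty, a uniform node, a proper wheel, or a longer path of uniform nodes, then (T1), (T2), (T3), or (T4) holds, respectively. Conversely, let $v$ be a non-uniform node of $P$. Both colours occur outside each branch at $v$. So (T1), (T2), and (T4) fail, and (T3) can hold only at $v$. In that case no branch at $v$ has both colours, so $P=\{v\}$, and $v$ is a proper wheel.
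\end{proof}

\begin{lemma}\label{lem:star}
Let $G$ be a simple $3$-connected planar graph with two red and two blue edges. Then $G$ is of type {\rm(B)}, {\rm(D)}, or {\rm(E)} if and only if $G$ is bad and both $G\setminus g$ and $G/g$ are good for every uncoloured edge $g$.
\end{lemma}
\begin{proof}
Suppose that $G$ has the latter property. Deleting or contracting an uncoloured edge \emph{reduces} $G$ to a simple $3$-connected graph $G^\circ$ if the result is $G^\circ$ with some edges subdivided once or doubled. Two edges representing one edge of $G^\circ$ are \emph{merged}. Lemma~\ref{lem:22} gives the following rule.
\begin{itemize}
\item[$(*)$] A reduction either merges two edges of the same colour, or merges no two coloured edges and gives a proper wheel. In particular, it never merges red with blue.
\end{itemize}
If $G=K_4$, then it is of type (B). The other graphs with at most nine edges are $W_4$, the prism, and the dual of the prism.

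\smallskip\noindent\emph{The graph $W_4$.} Deleting a spoke or contracting a rim edge merges its two neighbours in the cyclic word. So $(*)$ says that each isolated dot lies between equal colours, and that removing any two consecutive dots leaves a proper $K_4$. Not all dots are isolated, as both colours occur. Since $G$ is improper, its word is obtained by inserting two consecutive dots into a proper $K_4$ that is read from a vertex other than its proper hub. Up to symmetry, such a $K_4$ is one of
\[
\texttt{R.RBB.}\qquad\texttt{RR.B.B}\qquad\texttt{RBB..R}\qquad\texttt{R.RB.B}\qquad\texttt{R.BB.R}
\]
In the first two words we must insert next to the dot between different colours. The last word has two such dots and is impossible. In the third word we must insert next to the existing dots, since otherwise removing those leaves an improper $K_4$. In the fourth word all four positions work, and two of them are symmetric. This gives exactly (D).

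\smallskip\noindent\emph{Nine edges.} By duality let $G$ be the prism. If a rung $a_1b_1$ is uncoloured, then $G/a_1b_1$ is a proper $W_4$. So the red edges lie on the cycle $a_2a_3b_3b_2$, and the blue edges meet $a_1$ or $b_1$. Two such cycles share only one edge, so the other rungs are coloured, and hence red. We may assume that $a_1a_2$ is blue. Deleting $a_2a_3$ merges it with $a_2b_2$, contrary to $(*)$. Thus all rungs are coloured, and the fourth coloured edge is, say, $a_1a_2$. Deleting $a_2a_3$ or $a_1a_3$ shows that $a_1a_2$, $a_2b_2$, $a_1b_1$ have the same colour, a contradiction.

\smallskip\noindent\emph{At least ten edges.} Every uncoloured edge gives a reduction by Lemma~\ref{lem:bixby}. Two edges lie in at most one triangle and one triad, so at most four edges give reductions merging equal colours. By duality we may therefore assume that contracting some edge $g$ reduces $G$ to a proper wheel $W_n$ and merges no two coloured edges. Here $n\ge4$. The graph $G$ is not a wheel, since it would then be proper.

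We claim that if $G\setminus k$ or $G/k$ is simple and $3$-connected, then $k$ is coloured. Otherwise, up to duality, $G$ is a proper wheel $W_m$, $m\ge5$, plus a chord $pq$. Deleting the spoke at $p$ or $q$ leaves a $3$-connected graph that is not a wheel, so these spokes are the blue edges. One rim path from $p$ to $q$ has at least two inner vertices. Deleting the spoke at any of them reduces $G$ to a wheel plus a chord, so it merges two red edges. This gives three red edges and proves the claim.

By the claim, $G/g$ has a doubled edge. Let $k$ be an uncoloured copy. As $G\setminus k$ is not $3$-connected, an end $u$ of $g$ has degree three and is incident with $k$. Write $g=uv$ and $k=ua$, and let $b$ be the third neighbour of $u$. Then $G$ is obtained from $W_n$ by adding $u$ and possibly deleting $vb$.

Suppose that $a$, $b$ are nonadjacent in $W_n$. By planarity $v$ is not the hub, so $a$, $b$ are its rim neighbours. If $vb\in E(G)$, then contracting $k$ reduces $G$ to $W_n+ab$ and merges only $g$ with $va$, contrary to $(*)$. If $vb\notin E(G)$, then $v$ has degree three and we exchange the roles of $u$ and $v$. So we may assume that the neighbours of $u$ form a triangle $hpq$ of $W_n$, where $h$ is the hub and $p,q,v_1,\ldots,v_{n-2}$ is the rim. The edge $pq$ is not deleted, as $G$ is not a wheel.

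If no edge is deleted, then the claim shows that $hp$, $hq$ are blue and $pq$ is red. Deleting $hv_1$ then violates $(*)$. So we may assume that $hq$ is deleted, and hence $g\in\{uh,uq\}$. By the claim, $hp$ is blue and $qv_1$ is red. Consider the sequence
\[
qv_1,\ hv_1,\ v_1v_2,\ \ldots,\ hv_{n-2},\ v_{n-2}p,\ hp .
\]
Each uncoloured inner term gives a reduction that merges its two neighbours and yields a graph of the same form over $W_{n-1}$. For $n\ge5$ this graph is not a wheel. For $n=4$ it is a wheel with hub $p$, while the second blue edge is one of $hv_1$, $hv_2$, $uh$, $uq$, none of which meets $p$. So by $(*)$ each of these reductions merges equal colours. Thus at most two of the $2n-4$ inner terms are uncoloured, and at most two are coloured. Hence $n=4$, $v_1v_2$ is red, and $hv_2$ is blue. This is type (E).

\smallskip
Conversely, types (B), (D), (E) are bad by Lemma~\ref{lem:22}, and the same lemma shows that the required minors are good, as follows. For (B) they are series-parallel. For (D) they are series-parallel or are the reductions checked above. For (E), removing $a_1b_1$, $b_1b_2$, $b_1b_3$, or $b_2b_3$ in either way leaves a proper wheel with hub $a_1$ as the only non-uniform node. Removing $a_1a_3$ or $a_2b_2$ in either way leaves one non-uniform node, with two edges of equal colour in the same branch.
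\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Let $M$ be a forbidden minor and apply Proposition~\ref{prop:LO}. Lemma~\ref{lem:star} settles case (iii). In case (i), Lemma~\ref{lem:cos} and minimality show that the graph is $K_5$, or $K_{3,3}$ with at most two added edges, all of which are blue. The added edges cannot be $a_1a_2$ and $b_1b_2$, since contracting $a_3b_3$ would give $K_5$. This leaves type (A).

Conversely, all templates are bad, and we check that their expansions are minimal. Deleting or contracting a non-basepoint of a Kuratowski piece makes the piece planar. The whole matroid then becomes a $2$-sum of a graphic and a cographic matroid, unless the template has type (F) and two pieces of each colour remain. In that case Lemma~\ref{lem:22} applies with all nodes of $P$ uniform.

Now remove an uncoloured element. Type (A) becomes planar with only one colour, type (C) becomes series-parallel, and (B), (D), (E) are covered by Lemma~\ref{lem:star}. In the three graphs of type (F), contraction moves the single red edge to an end node of the path, so (T4) holds, while deletion leaves one blue edge in each component. So all expansions are forbidden minors. They have at least $23$ elements. The five remaining matroids are smaller, pairwise incomparable, and not delta-graphic, so they are forbidden minors too.

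By uniqueness of the canonical tree, the isomorphism classes of expansions correspond to the orbits of the colour-preserving automorphism group of each template on the assignments of the three pieces to its coloured elements. The counts are as follows.
\[
\begin{array}{c|c|l|c}
\text{type}&\text{templates}&\text{expansions}&\text{largest size}\\\hline
\text{(A)}&14&2(5\cdot6+2\cdot9)=96&27\\
\text{(B)}&4&36+2\cdot54+81=225&38\\
\text{(C)}&16&12\cdot81+4\cdot45=1152&40\\
\text{(D)}&6&4\cdot81+2\cdot45=414&40\\
\text{(E)}&1&81&42\\
\text{(F)}&6&2(2\cdot135+243)=1026&47
\end{array}
\]
The total is $2994+5=2999$. A template of type (F) with two uncoloured elements, expanded with five $10$-element pieces, has $2+5\cdot9=47$ elements.
\end{proof}

\section{Grafts representing the same delta-matroid}\label{sec:graft}
The first two lemmas compare two grafts, one where $T$ is absent and one where it is plentiful.

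\begin{lemma}\label{lem:cycles}
Let $L(G,T)=L(G',T')\triangle X$, where no component of $G'$ has exactly two vertices in $T'$. Let $H$ be a bridge of $G$ with no edge in $X$ and no interior vertex in $T$. Then every subset of $H$ that is even in $G$ is even in $G'$.
\end{lemma}
\begin{proof}
The cycles through at most one attachment span the cycle space of $H$. Let $C$ be one of them. Then $(C,\emptyset)\in L(G',T')$, so $\partial'C$ is the intersection of $T'$ with a union of components. If $\partial'C\ne\emptyset$, then it has at least four vertices. Hence some proper subset $J$ of $C$ is a path of $G'$ between vertices $t,t'\in T'$. For each interior vertex $v$ of $H$, the vectors $(J,\delta'\{t,t'\})$ and $(\emptyset,\delta v)$ lie in $L(G',T')$, so they are orthogonal and $v\notin\partial J$. But $\partial J$ contains at least two vertices of $C$, a contradiction.
\end{proof}

An \emph{$m$-double star} is a graft consisting of a central edge $f$ and $m$ pendant edges at each end of $f$, with all leaves in $T$. The ends of $f$ may or may not be in $T$.

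\begin{lemma}\label{lem:double}
Let $(G,T)$ be an $m$-double star with $m\ge4$. If $L(G,T)=L(G',T')\triangle X$, then $f\notin X$, and the component of $G'$ containing $f$ has at least $m$ vertices in $T'$.
\end{lemma}
\begin{proof}
For pendant edges $g$, $h$, the space $L(G,T)$ contains $\ell_{gh}=(P,\{g,h\})$, where $P$ is the path between their leaves. It does not contain $(\{f\},\emptyset)$.

Suppose that $g$, $h$ are on the same side of $f$, or that $f\in X$. In $G'$, the vector $\ell_{gh}$ has the form $(\{g,h\},\delta'U)$ with $g,h\in\delta'U$. As $\partial'\{g,h\}=U\cap T'$, the ends of $g$ and $h$ outside $U$ coincide. The two edges are not parallel in $G'$, because $(\{g,h\},\emptyset)$ is not orthogonal to $\ell_{gk}$ for a third pendant edge $k$. Hence their other ends are distinct vertices of $T'$.

So the $m$ pendant edges on either side form a star in $G'$ with outer ends in $T'$. If $f\in X$, then all $2m$ of them form one such star. Choose $g$, $h$ on opposite sides whose outer ends are not ends of $f$ in $G'$. Then $(\{g,h\},\{g,h\})$ lies in both Lagrangians, and adding $\ell_{gh}$ gives $(\{f\},\emptyset)\in L(G,T)$. Thus $f\notin X$.

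Finally, take $g$, $h$ on opposite sides. The restriction of $\ell_{gh}$ to the component of $G'$ containing $g$ is in the Lagrangian. It involves $h$ because the quadratic form vanishes, and it involves $f$ because $(\{f\},\emptyset)\notin L(G,T)$.
\end{proof}

The next lemma is a local form of Whitney's theorem on $3$-connected graphs.

\begin{lemma}\label{lem:theta}
Suppose that $M(G)|K=M(G')|K$. Let $P$ be a set of at least three vertices of $G$, any two of which are joined by three internally disjoint paths in $K$. There is a unique map $v\mapsto v'$ from $P$ to $V(G')$ such that $\partial'J=\{u',v'\}$ for every path $J\subseteq K$ of $G$ between distinct $u,v\in P$.
\end{lemma}
\begin{proof}
The set $\partial'J$ depends only on $u$ and $v$. It has size two, since the three paths of a theta subgraph are also the three paths of a theta subgraph in $G'$. Fix $u$ and let $v$ vary. Any two of the resulting pairs have a sum of size two. No three of them sum to zero, since the corresponding sum of paths is not even in $G$. So the pairs have one common vertex $u'$, and $v'$ is the other vertex of the pair for $v$.
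\end{proof}

We now give a condition under which a deleted bridge can be put back.

\begin{lemma}\label{lem:attach}
Let $L$ be a Lagrangian on the edge set of a graft $(G,T)$, and let $B$ be a bridge of $G$ with interior $I$. Suppose that $L\setminus B=L(G,T)\setminus B$ and that the following hold.
\begin{enumerate}[label=\rm(\roman*),nosep]
\item $L$ contains $(\emptyset,\delta v)$ for each $v\in I-T$, and $(J,\delta\{t,t'\})$ for each path $J$ of $G[I]$ between distinct $t,t'\in T$.
\item For each $J\subseteq B$ with $\partial J\cap I=\emptyset$, there is an even set $C$ with $C\cap B=J$ and $(C,\emptyset)\in L$.
\item If $I\cap T\ne\emptyset$, then $(\emptyset,\delta I)\notin L$, and $B$ has a path $Q$ from some $t\in I\cap T$ to an attachment $z$ with the following property. Whenever $\partial J=U\cap T$ and $J\cap B=\emptyset$, there is $(J,S)\in L$ such that $S-B=\delta U-B$, and $|S\cap Q|$ is odd if and only if $z\in U$.
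\end{enumerate}
Then $L=L(G,T)$.
\end{lemma}
\begin{proof}
Let $N\subseteq L\cap L(G,T)$ be spanned by the vectors in (i) and (ii). Let $\partial J=U\cap T$ and $J\cap B=\emptyset$. Choose $(J,S)\in L$ with $D=S+\delta U\subseteq B$, using (iii) if $I$ meets $T$. The vector $(\emptyset,D)$ is orthogonal to $N$, so (ii) gives $D=\delta Y$ for some $Y\subseteq I$. If $I$ meets $T$, then $t\notin U$, so $|D\cap Q|$ is even and $t\notin Y$. Orthogonality to the paths in (i) then gives $Y\cap T=\emptyset$. In either case $(\emptyset,D)\in N$, and hence $(J,\delta U)\in L$.

Modulo $N$, every vector of $L(G,T)$ with $|\partial J\cap I|$ even is of the kind just considered. So $L$ contains $L_0=L(G,T)\cap r^\perp$, where $r=(\emptyset,\delta I)$. If $L_0=L(G,T)$, then we are done. Otherwise $I$ meets $T$ and $L_0^\perp/L_0$ is a hyperbolic plane. The only Lagrangians containing $L_0$ are then $L(G,T)$ and $L_0+\langle r\rangle$, and (iii) excludes the second.
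\end{proof}

\section{Forbidden minors for graphic delta-matroids}\label{sec:finite}
Suppose that Theorem~\ref{thm:finite} is false. A binary delta-matroid that is not even has a one-element minor that is not even. So by Theorem~\ref{thm:tools} there is a sequence of forbidden minors, each given by a Lagrangian $L$ on a set $E$, with sets $\Omega$ satisfying~\eqref{eq:linked} and $|\Omega|\to\infty$. We will obtain a graft for $L$ by moving a bridge from a graft for one elementary minor to a graft for another.

We suppress the index of the sequence and assert all statements for sufficiently large indices. A number is \emph{bounded} if it has an upper bound independent of the index. In each lemma, the bounds in the conclusion depend only on the bounds in the hypotheses.

A set is \emph{$c$-small} if it is contained in some $Y\subseteq E$ with $\lambda(Y)\le c$ and $|Y\cap\Omega|\le c$. It is \emph{small} if it is $c$-small for a bounded $c$. A union of boundedly many small sets is small, and $E$ is not small. If $\lambda(Y)$ is bounded, then $Y$ or $E-Y$ is small by~\eqref{eq:linked}.

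A \emph{model} of $L\circ x$ is a graft $R=(G,T)$ together with a set $X$ such that $L\circ x=L(G,T)\triangle X$, where each component of $G$ represents a connected delta-matroid and has either one or at least three vertices in $T$. Every elementary minor of $L$ has a model. We use \emph{$R$-coordinates} when we replace $L$ by $L\triangle X$. Two models, with sets $X$ and $X'$, \emph{disagree} on $X+X'$. Given a second operation $\circ y$ on $L$, we write $G\circ y$ for the graft minor that performs it. This may be a deletion in one model and a contraction in another.

\subsection{Big bridges}
\begin{lemma}\label{lem:big}
Let $(G,T)$ be a model.
\begin{enumerate}[label=\rm(\alph*),nosep]
\item If $Z\subseteq V(G)$ has bounded size, then exactly one $Z$-bridge has small complement. We call it \emph{big}.
\item Every small set is disjoint from a big bridge.
\item For each vertex $u$ and constant $c$, the union of all non-big $Z$-bridges with $|Z|\le c$ and $u$ in the interior is small.
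\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $Y$ be a union of $Z$-bridges. A vector $(J,\delta U)$ for which $U$ and $\partial(J\cap Y)$ avoid $Z$ is a sum of vectors of $L(G,T)$ supported on $Y$ and on its complement. These are at most $2|Z|$ linear conditions, so $\lambda(Y)\le|Z|+1$ in $L$. Add the $Z$-bridges one at a time. By~\eqref{eq:linked}, one of them contains all but at most $|Z|+1$ elements of $\Omega$.

(b) Let $\lambda(F)$ and $|F\cap\Omega|$ be bounded. By (a) we may ignore all components of $G$ but the big one. Let $V$ be its vertex set and $F^c$ the set of its edges outside $F$. Let $(V,F)$ and $(V,F^c)$ have $k_1$ and $k_2$ components. Let $\rho$ be the rank over $\GF(2)$ of the $k_1\times k_2$ matrix with entries $|C_1\cap C_2\cap T|$, indexed by these components. The potentials of the vectors supported on $F$ are the unions of components of $(V,F^c)$ that contain an even number of $T$-vertices of each component of $(V,F)$. Hence these vectors form a space of dimension $(|F|-|V|+k_1)+(k_2-\rho)$. So $|V|-k_1-k_2+\rho$ is bounded.

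Let $\Gamma$ be the connected graph whose nodes are the components with at least one edge of these two graphs, and whose edges are the vertices shared by two nodes. Its cycle space has dimension $|V|-k_1-k_2+1$. Each leaf of $\Gamma$ has an unshared vertex in $T$, because the delta-matroid is connected. These vertices give a nonsingular block-triangular submatrix, so $\Gamma$ has at most $\rho$ leaves. Thus $\Gamma$ is a subdivision of a graph of bounded size. Order its nodes so that boundedly many edges leave each initial segment. As in (a), some node contains all but boundedly many elements of $\Omega$. This node avoids $F$ and has boundedly many shared vertices, so it contains the required bridge.

(c) Add a vertex $w$ and, for each edge in $\Omega$, a new vertex adjacent to $w$ and to the ends of that edge. The interior of each bridge in question is a component separated from $w$ by at most $2c+1$ vertices. By Lemma~\ref{lem:marx}, boundedly many such components cover all these interiors. Each is incident with at most $2c+1$ edges of $\Omega$, so its incident edges form a small set.
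\end{proof}

A big bridge will always have boundedly many attachments. By (a), the size of its interior tends to infinity. Call a graft \emph{derived} if it is obtained from a model by contracting at most one edge and deleting a small set of edges and boundedly many vertices. The interiors of big bridges define a tangle of arbitrarily large fixed order in each derived graft $H$.

This tangle points to one block of $H$, the \emph{big block} $K$. It is $2$-connected and not small. The edges that any one vertex separates from $K$ form a small set, and so every other block is small. A vertex is \emph{pinned} in $H$ if it belongs to the large side of every separation of order at most two. The tangle points to a $3$-connected torso in Tutte's decomposition of $K$ along $2$-separations~\cite{Tutte}, and the vertex set of that torso is the set $P$ of pinned vertices. Thus $|P|\ge4$, any two pinned vertices are joined by three internally disjoint paths in $K$, and every $P$-bridge of $H$ is small and has at most two attachments.

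A model $(G,T)$ is \emph{narrow} if some big bridge has no interior vertex in $T$. It is \emph{wide} if every big bridge has an interior vertex in $T$.

\begin{lemma}\label{lem:tree}
Let $(H,T)$ be derived from a wide model, let $f$ be an edge of its big block, and let $m$ be a constant. Then $H$ has a tree containing $f$ with $m$ leaves in $T$ on each side of $f$, none of them an end of $f$. In particular, $(H,T)$ has an $m$-double star minor with central edge $f$.
\end{lemma}
\begin{proof}
The ends of $f$ form a free set, and $T$ has arbitrarily large rank. So we can add $6m$ vertices of $T$ to get a larger free set. Apply Theorem~\ref{thm:grid}. The rows of the two ends of $f$ divide the other rows into three intervals, one of which has at least $2m$ rows. Using the second and third columns, extend the two branch sets containing the ends of $f$ to disjoint connected subgraphs that reach $m$ of these rows each. Take a spanning tree of each subgraph, add a path to the chosen vertex of $T$ in each of its $m$ rows, and add $f$.
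\end{proof}

\begin{lemma}\label{lem:dichotomy}
After passing to a subsequence, either all models are wide or all models are narrow, in both cases uniformly over the models.
\end{lemma}
\begin{proof}
For a model, let $\tau$ be the least size of a set $Z$ such that some $Z$-bridge has no interior vertex in $T$ and contains more than half of $\Omega$, with $\tau=\infty$ if there is none. We are done if the minimum of $\tau$ over all models is unbounded or the maximum is bounded. Otherwise some subsequence has a wide model $(G,T)$ of $L\circ x$ and a narrow model $(G',T')$ of $L\circ y$. By comparing with a model for a third element, we may assume that $x\ne y$.

Let $H'$ be a big bridge of $G'$ with $k$ attachments and no interior vertex in $T'$. By Lemma~\ref{lem:tree}, $G\circ y$ has a $(k+4)$-double star minor whose edges lie in $H'$. In the corresponding minor of $(G',T')$, every non-isolated vertex in $T'$ comes from a connected set containing an attachment of $H'$. So there are at most $k$ such vertices, contrary to Lemma~\ref{lem:double}.
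\end{proof}

\subsection{Wide models}
\begin{lemma}\label{lem:wide}
Let each of $(G,T)$ and $(G',T')$ be obtained from a wide model by deleting or contracting one edge, and let $L(G,T)=L(G',T')\triangle X$. Let $K$ be the big block of $G$.
\begin{enumerate}[label=\rm(\alph*),nosep]
\item $K\cap X=\emptyset$.
\item If $C$ is even in $G$, then no potential in $G'$ of the vector $(C,\emptyset)\in L(G,T)$ contains an end of an edge of $K$.
\item $M(G)|K=M(G')|K$.
\item Let $v$ be pinned in $G$, and let $v'$ be as in Lemma~\ref{lem:theta}. If a vector has potentials $U$ in $G$ and $U'$ in $G'$, then $v\in U$ if and only if $v'\in U'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from Lemmas~\ref{lem:tree} and~\ref{lem:double}. For the rest, call $U$ \emph{basic} if it is empty, is one vertex outside $T$, or consists of two vertices of $T$.

\smallskip\noindent\emph{Claim.} If $U$ is basic and $\partial J=U\cap T$, then no potential $U'$ of $(J,\delta U)$ in $G'$ contains an end of an edge $f$ of the big block of $G\setminus U$.

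\smallskip
Note that $f\in K$. Take a tree $Y$ in $G\setminus U$ as in Lemma~\ref{lem:tree} with $m=9$. By linearity we may assume that $J$ is empty, a cycle (with $U=\emptyset$), or a path between the two vertices of $U$, and that the graph $J\cap Y$ is a path, a vertex, or empty. Choose seven $T$-leaves of $Y$ on each side of $f$ that are not on $J$. Let $E_0$ consist of $f$ and their pendant edges. If $J$ is a cycle through $f$, let $D$ consist of one edge of $J-Y$. Otherwise let $D=J\cap\delta U$. Then $|D|\le2$.

In $G$, contract $(J\cup Y)-(D\cup E_0)$ and delete all other edges outside $D\cup E_0$. Remove each edge of $D$ by the operation that is deletion in $G'$. In the cycle case this is also deletion in $G$, by (a). In the path case the edge has become pendant, with its free end in $U$, so either operation is harmless. Apart from isolated vertices, the resulting minor of $G$ is a $7$-double star on $E_0$.

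Write the vector as $(J',\delta'U')$ in $G'$. There our operations delete all of $\delta'U'$ and contract all of $J'-(D\cup\{f\})$. Suppose that $U'$ contains an end of $f$. Then the component of $f$ in the minor of $G'$ lies in the image of $U'$. Since $U'\cap T'=\partial'J'$, its vertices in $T'$ are images of ends of $D\cup\{f\}$, so there are at most six. This contradicts Lemma~\ref{lem:double} and proves the claim.

\smallskip
The case $U=\emptyset$ is (b). It implies that subsets of $K$ that are even in $G$ are even in $G'$. Conversely, let $C\subseteq K$ be even in $G'$. A potential of $(C,\emptyset)$ in $G$ is a union of components. By (b) with the grafts exchanged, it avoids the ends of a set of edges that is not small. So it avoids the big component, and $C$ is even in $G$. This proves (c).

For (d) we may assume by linearity that $U$ is basic. Let $w$ be pinned in $G\setminus U$, and hence in $G$. A path in $G\setminus U$ from $w$ to another such vertex shows that $w'$ is an end of an edge of the big block of $G\setminus U$. So $w\notin U$ and, by the claim, $w'\notin U'$. A path in $K$ from $w$ to $v$ meets $\delta U$ and $\delta'U'$ in the same edges by (a), and (d) follows.
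\end{proof}

\subsection{Narrow models}
In this subsection all models are narrow. Two models are \emph{aligned} if they disagree on a small set, and \emph{opposite} if they agree only on a small set.

\begin{lemma}\label{lem:aligned}
Any two models are aligned or opposite, with a uniform bound.
\end{lemma}
\begin{proof}
Let $R$, $R'$ be models of $L\circ x$, $L\circ y$ that disagree on $X$, and use $R$-coordinates. In each model choose a big bridge that avoids $x$, $y$ and shows that the model is narrow. Let $A$ be the intersection of their edge sets. Then $\lambda(A)$ is bounded and $E-A$ is small.

For $(J,S)\in L_A$, the set $\partial J$ consists of attachments of the first bridge. So on a subspace of $L_A$ of bounded codimension we have $\partial J=\emptyset$, and after one more linear condition we have $(J,\emptyset)\in L$. The same argument in $R'$ gives $(J-X,S\cap X)\in L$ on a subspace of bounded codimension. On the intersection, $(J\cap X,S\cap X)\in L$. Hence $L_{A\cap X}\oplus L_{A-X}$ has bounded codimension in $L_A$. Thus $\lambda(A\cap X)+\lambda(A-X)$ is bounded, and one of the two sets is small.
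\end{proof}

\begin{lemma}\label{lem:low}
There is a constant $d$ with the following property. Let a model $(G,T)$ of $L\circ x$ be opposite to a model $(G',T')$ of $L\circ y$, where $x\ne y$. For every small set $F$, there is a non-isolated vertex $u\in V(G)-T$ with at most $d$ neighbours and $\delta u\cap F=\emptyset$.
\end{lemma}
\begin{proof}
Choose a big bridge $H$ of $G$ that avoids $y$, on which the models disagree, and whose interior $I$ avoids $T$. Its number $k$ of attachments is uniformly bounded. An edge set $C$ of $G[I]$ is even if and only if $(C,\emptyset)$ is in the Lagrangian of $G\circ y$. This holds if and only if $C$ is a cut of the graph obtained from $G'\circ x$ by identifying all its vertices in $T'$. So $M(G[I])$ is cographic, and $G[I]$ is planar by Whitney's planarity criterion.

Let $H_1\subseteq H$ be a big bridge avoiding $F$. At least one seventh of the vertices of the planar graph $G[I\cap V(H_1)]$ have at most six neighbours in it. One of them is interior to $H_1$, and it has at most $k+6$ neighbours in $G$.
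\end{proof}

\subsection{Extending a model}
A vector of $L\circ y$ need not belong to $L$, since its lifts may involve $y$. The following notion controls this. A model $R=(G,T)$ of $L\circ y$ is \emph{clean} if there are a small set $F_0$ containing $y$ and, for each constant $c\ge1$, a small set $F_c\supseteq F_0$ with the following property. For every $c$-small set $B$ disjoint from $F_c$, there is a vector $(J,S)\in L$, written in $R$-coordinates, that does not survive in $L\circ y$, vanishes on $B$, and has $S\subseteq F_0$. We call it a \emph{witness} for $B$. Orthogonality to a witness gives the following.
\begin{itemize}
\item[$(\dagger)$] A vector of $L(G,T)$ belongs to $L$ if it is supported on such a set $B$, or if it has the form $(C,\emptyset)$ with $C\cap F_0=\emptyset$.
\end{itemize}

\begin{lemma}\label{lem:clean}
Let $R_0=(G_0,T_0)$ be a model of $L\circ x$, let $y$ be an edge of its big component, and use $R_0$-coordinates.
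\begin{enumerate}[label=\rm(\alph*),nosep]
\item Suppose that $y$ is not a cut-edge, and let $R$ be a model of $L\setminus y$. If the models are wide, or if they are narrow and $R$ is aligned with $R_0$, then $R$ is clean. The witnesses can be chosen to be lifts of vectors $(C,\emptyset)$ for cycles $C$ of $G_0$.
\item If $y$ has an end $u\notin T_0$ with boundedly many neighbours, then every model of $L/y$ is clean.
\end{enumerate}
\end{lemma}
\begin{proof}
For (b), take a lift of $(\emptyset,\delta u)$ as the witness and put $F_c=F_0=\delta u\cup\{x\}$.

For (a), let $F_0$ contain $x$ and $y$. In the narrow case, add the set on which $R$ and $R_0$ disagree. In the wide case, the models agree on the big block of $G_0\setminus y$ by Lemma~\ref{lem:wide}(a). We then add the at most two parts that hang from this block at a single vertex and contain an end of $y$. In both cases $F_0$ is small, and the models agree on $C-F_0$ for every cycle $C$ through $y$. It remains to find such a cycle avoiding $B$.

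If $B$ is $c$-small, then some big bridge $H$ avoids $B\cup\{y\}$ and has at most $c'$ attachments, where $c'$ depends only on $c$. Let $F_c$ be the union of $F_0$ and the sets given by Lemma~\ref{lem:big}(c) for $c'$ and the two ends of $y$. Suppose that an end of $y$ lies in a component of $G_0\setminus(B\cup\{y\})$ that does not contain $H$. Then all edges incident with that component are in $F_c$. As $y$ is not a cut-edge, one of them is in $B$. So if $B\cap F_c=\emptyset$, then both ends of $y$ are in the component containing $H$, and the cycle exists.
\end{proof}

\begin{proposition}\label{prop:extend}
Let $R=(G,T)$ be a clean model of $L\circ y$, given by Lemma~\ref{lem:clean}(a) if the models are wide. Let $d$ be a constant. There is a small set $F^*$ with the following property. Let $e\notin F^*$, and suppose that in $R$-coordinates either
\begin{enumerate}[nosep]
\item[$(\alpha)$] $e$ is not a cut-edge of $G$ and $L\circ e=L\setminus e$, or
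\item[$(\beta)$] the models are narrow, $e$ has an end $u\notin T$ with at most $d$ neighbours, and $L\circ e=L/e$.
\end{enumerate}
Then the models are narrow, and every model of $L\circ e$ is opposite to $R$.
\end{proposition}
\begin{proof}
Let $e$ be an edge of the big component satisfying $(\alpha)$ or $(\beta)$. Let $R'=(G',T')$ be a model of $L\circ e$, and suppose that the models are wide or that $R'$ is aligned with $R$. Let $X$ be the set on which $R$ and $R'$ disagree. The bounds in Steps 1 and 2 do not depend on $e$ or $R'$. In Step 3 we use these bounds to define $F^*$, and in Step 4 we obtain a contradiction if $e\notin F^*$.

\smallskip\noindent\emph{Step 1. There is a big bridge $H_0$ of $G$ that avoids $F_0$, $e$, and in case $(\beta)$ also $\delta u$, and whose big block $K$ satisfies $K\cap X=\emptyset$ and $M(G)|K=M(G')|K$.}

Let $C$ be even in $G$ and disjoint from $F_0\cup X\cup\{e\}$. By $(\dagger)$, $(C,\emptyset)$ lies in $L$ and hence in $L(G',T')$. No component of $G'$ has exactly two vertices in $T'$, so
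\begin{equation}\label{eq:two}
|\partial'C|\ne2.
\end{equation}
In the wide case take any big bridge $H_0$ avoiding $F_0\cup\{e\}$. Lemma~\ref{lem:wide} for $G\setminus e$ and $G'\circ y$ gives $K\cap X=\emptyset$ and $M(G)|K=M(G'\circ y)|K$. By~\eqref{eq:two}, a subset of $K$ that is even in $G'\circ y$ is also even in $G'$, as required.

In the narrow case let $G_1=G\circ e$. By $(\alpha)$ or $(\beta)$, none of its components has exactly two vertices in $T$. Obtain $G_2$ from $G'\circ y$ by identifying the two vertices of $T'$ in each component that has exactly two. Choose a big bridge $H'$ of $G'$ with no interior vertex in $T'$ that avoids $X$ and the sets to be avoided by $H_0$. Choose a big bridge $H\subseteq H'$ of $G$ with no interior vertex in $T$. Lemma~\ref{lem:cycles}, applied to $H$ in $G_1$ and to $H'$ in $G_2$, gives
\[
M(G)|H=M(G_1)|H=M(G_2)|H.
\]
Let $H''\subseteq H$ be a big bridge of $G'$. If two of its vertices were identified in $G_2$, then a path of $H''$ between them would contradict~\eqref{eq:two}. So $M(G)|H''=M(G')|H''$, and any big bridge $H_0\subseteq H''$ of $G$ will do.

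\smallskip\noindent\emph{Step 2. The bridge $B$.}
Let $P$ be the set of pinned vertices of $H_0$, and let $v\mapsto v'$ be given by Lemma~\ref{lem:theta}. Remove from $H_0$ each $P$-bridge that has an attachment of $H_0$ in its interior. This removes boundedly many small sets. Let $H_1$ be the component of what remains that has small complement. Let $Z$ be the set of vertices of $H_1$ incident with an edge of $G$ outside $H_1$. Then $Z\subseteq P$, and $|Z|$ is at most twice the number of attachments of $H_0$.

Let $B$ be the $Z$-bridge of $G$ containing $e$, and let $I$ be its interior. Then $B$ has no edge in $H_1$, and $u\in I$ in case $(\beta)$. There is a constant $c$, independent of $e$ and $R'$, such that $|Z|\le c$ and $B$ is $c$-small.

\smallskip\noindent\emph{Step 3. The set $F^*$.}
Fix a big bridge $H_2$ of $G$ that avoids $F_c$ and, in the narrow case, has no interior vertex in $T$. Let $F^*$ be the union of $E-H_2$ and the sets given by Lemma~\ref{lem:big}(c) for $c$ and the attachments of $H_2$. Now assume that $e\notin F^*$. Then $I$ contains no attachment of $H_2$. So $B\subseteq H_2$, and $I$ lies in the interior of $H_2$. Hence $B\cap F_c=\emptyset$, and $I\cap T=\emptyset$ in the narrow case.

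\smallskip\noindent\emph{Step 4. A graft for $L$.}
Use $R$-coordinates on $B$ and $R'$-coordinates on $E-B$; the two agree on $K$. Then $L\setminus B=(L\circ e)\setminus(B-e)$. In case $(\beta)$ this holds because $(\emptyset,\delta u)\in L$ by $(\dagger)$, so deleting and contracting $e$ have the same effect once $B-e$ is deleted.

Thus a minor $(G'',T'')$ of $R'$ has Lagrangian $L\setminus B$. Attach the graph $B$ to $G''$ by identifying each attachment $z$ with the image of $z'$, and add $T\cap I$ to $T''$. We verify the conditions of Lemma~\ref{lem:attach} for this graft. It will follow that $L$ is graphic, a contradiction.

Condition (i) follows from $(\dagger)$. For (ii), pair up the vertices of $\partial J\subseteq Z$ and add to $J$ a path of $H_1$ for each pair. These paths lie in $K$. The resulting set $C$ is even in $G$ and avoids $F_0$, so $(C,\emptyset)\in L$. By Lemma~\ref{lem:theta}, it is also even in the new graft.

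For (iii), let $t\in I\cap T$. Then the models are wide and we are in case $(\alpha)$. The big component of $G$ has vertices of $T$ both inside and outside $I$, so $(\emptyset,\delta I)\notin L$. Let $Q$ be a shortest path of $B$ from $t$ to an attachment $z$. Since potentials lift from $G''$ to $G'$, it suffices to prove the following.
\begin{itemize}
\item[$(\ddagger)$] If $(J,S)\in L$ has $J\cap B=\emptyset$, and $U'$ is its potential in $G'$, then $z'\in U'$ if and only if $|S\cap Q|$ is odd.
\end{itemize}
Suppose first that $(J,S)$ survives in $L\circ y$, and let $U$ be its potential in $G$. Then $t\notin U$, so $|S\cap Q|$ is odd if and only if $z\in U$. As $z$ is pinned in $G\setminus e$, Lemma~\ref{lem:wide}(d) for $G\setminus e$ and $G'\circ y$ gives $(\ddagger)$.

By linearity it remains to treat one witness for $B$. It vanishes on $Q$, so we must show that $z'\notin U'$. The witness is a lift of $(C,\emptyset)$ for a cycle $C$ of the model $(G_0,T_0)$ of $L\circ x$ in Lemma~\ref{lem:clean}(a), and $e\notin C\cup\{x\}$. Apply Lemma~\ref{lem:wide} to $G_0\circ e$ and $G'\circ x$, and let $K_0$ be the big block of $G_0\circ e$. By part (a), $\delta'U'\subseteq(C-K_0)\cup\{x\}$. This set is small, because $C$ is a union of at most two cycles of $G_0\circ e$, each lying in one block. So some big bridge of $G'$ avoids $\delta'U'$. That bridge contains an edge of $K_0$, so by part (b) it has no vertex in $U'$. It also contains an edge of $K$. Finally, $K$ is connected in $G'$, and $K\cap\delta'U'=\emptyset$ because $K$ avoids $F_0\cup X$. Hence $z'\notin U'$.
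\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Apply Lemma~\ref{lem:dichotomy} and pass to a further subsequence so that one of the following two cases holds throughout.

Suppose first that the models are wide, or that they are narrow and any two models for distinct elements are aligned. Take any model and delete an edge $y$ of its big block. By Lemma~\ref{lem:clean}(a), a model $R$ of the resulting minor $L\setminus y$ is clean. The big block of $R$ is not small, so it has an edge $e\notin F^*$. This contradicts case $(\alpha)$ of Proposition~\ref{prop:extend}.

Otherwise the models are narrow, and there are opposite models for distinct elements $x_1$, $x_2$. Every model is opposite to one of these two, so Lemma~\ref{lem:low} applies to both of them and to every model for another element. By Lemmas~\ref{lem:low} and~\ref{lem:clean}(b), there is a clean model $R_1$ for an element other than $x_1$, $x_2$. Let $F_1^*$ be its set in Proposition~\ref{prop:extend}. Use Lemma~\ref{lem:low} to contract an edge of $R_1$ outside $F_1^*$ as in $(\beta)$, and let $R_2$ be a model of the corresponding elementary minor of $L$. Then $R_2$ is clean by Lemma~\ref{lem:clean}(b) and is opposite to $R_1$ by Proposition~\ref{prop:extend}. Let $F_2^*$ be its set.

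The cut-edges of $R_2$ form a small set. To see this, fix a big bridge showing that $R_2$ is narrow. Each cut-edge in this bridge has a $T$-vertex on its small side, since the component represents a connected delta-matroid. That side therefore contains an attachment of the bridge, and Lemma~\ref{lem:big}(c) applies.

Finally, use Lemma~\ref{lem:low} to choose an edge $e\notin F_1^*\cup F_2^*$ that is not a cut-edge of $R_2$, on which $R_1$ and $R_2$ disagree, and whose contraction satisfies $(\beta)$ for $R_1$. This contraction is a deletion in $R_2$, so it satisfies $(\alpha)$ for $R_2$. By Proposition~\ref{prop:extend}, a model of this elementary minor is opposite to both $R_1$ and $R_2$. That is impossible, since $R_1$ and $R_2$ are opposite.
\end{proof}

\end{document}
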